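\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Mg}{\mathcal M_g}
\newcommand{\Cg}{\mathcal C_g}
\newcommand{\So}{\mathcal S}
\newcommand{\Sb}{\overline{\mathcal S}}
\newcommand{\Po}{\mathcal P}
\newcommand{\Pb}{\overline{\mathcal P}}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{Extremality of the Strata of $k$-Differentials and of the Diagonals of the
Universal Symmetric Product.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

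\begin{abstract}
We study the strata of holomorphic $k$-differentials with unlabelled zeros as cycles in
the moduli space of stable pairs. For every $k$ and every stratum in genus $g\geq2$, the
divisors along which zeros collide are rigid and span a simplicial face of the
pseudoeffective cone. The strata of codimension at most $g/3$ are rigid and extremal in
the whole space of $k$-differentials, and so are all the diagonals of the universal
$d$-th symmetric product when $g^2\geq72d$. The main tool is a family of nef Segre
classes which detects the number of distinct points of a divisor.
\end{abstract}

\tableofcontents

\section{Introduction.}

Effective divisors control the birational geometry of a moduli space, and much work has
gone into finding the extremal ones. Far less is known in higher codimension. For the
moduli spaces of curves, a systematic study was begun by Chen and Coskun \cite{CC}.
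Mullane \cite{Mul1,Mul2} then obtained infinitely many extremal cycles from strata of
differentials with labelled zeros, and Choi \cite{Choi} has recently treated the
boundary strata of rational tails type.

When the zeros are not labelled, the strata fit together in a single space. Let
$g\geq2$, $k\geq1$ and $d=k(2g-2)$. We denote by $\Po^k_g\to\Mg$ the projective bundle of
holomorphic $k$-differentials. It is the disjoint union of the strata
$$\Po^k_g(\mu):=\Big\{(C,[\eta]) : {\rm div}(\eta)=\sum_{i=1}^n m_iz_i,\ \text{the $z_i$
distinct}\Big\},$$
where $\mu=(m_1,\dots,m_n)$ runs over the partitions of $d$. For $k=1,2$, Gheorghita
\cite{Ghe} proved that the differentials with a multiple zero form an extremal divisor.
Still for $k=1,2$, Chen \cite[Theorem~1.5]{Chen} proved that merging two zeros gives an
extremal divisor in the closure of a stratum. These proofs use Teichm\"uller curves. They
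leave open the case $k\geq3$, where there is no action of ${\rm GL}_2^+(\RR)$, and the
case of higher codimension.

We treat both questions in a compactification which retains the zeros. Let $\So=\So_{g,d}$
be the \emph{universal symmetric product}, which parametrises the pairs $(C,D)$ of a
smooth complex curve of genus $g$ and an effective divisor of degree $d$. It is open in
Hassett's moduli space $\Sb=\Sb_{g,d}$ of stable pairs. The divisor of a differential
identifies $\Po^k_g$ with a closed subset of $\So$, and a bar will always denote the
closure in $\Sb$. The space $\Pb^k_g$ differs at the boundary from the projectivised
Hodge bundle over $\overline{\mathcal M}_g$, where a differential may vanish on a
component of the curve. We make no claim about the latter space.

\subsection{Collision divisors.}

Let $Y\subset\Sb$ be an irreducible subvariety meeting $\So$. We write $n(Y)$ for the
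number of distinct points of $D$ at a general point of $Y$. A \emph{collision divisor} of
$Y$ is a prime divisor $Z\subset Y$ which meets $\So$ and satisfies $n(Z)<n(Y)$. Our first
result holds for all strata.

\begin{theorem}\label{thm:A}
Let $g\geq2$ and $k\geq1$. Let $Y$ be an irreducible component of $\Pb^k_g(\mu)$ and
$f:Y'\to Y$ a projective resolution. Let $E_1,\dots,E_m$ be the prime divisors of $Y'$
which are contracted by $f$ or mapped onto a collision divisor.

Then every effective real combination of the $E_i$ is the only closed positive current in
its class. In particular, the classes $[E_i]$ are linearly independent and span a face of
the pseudoeffective cone, and each of them spans an extremal ray.
\end{theorem}

The proof uses only the inequality $\dim Y\geq g-1+n(Y)$ (see
Theorem~\ref{thm:collision}).

\subsection{Cycles of higher codimension.}

We take pseudoeffective cones in real homology. Our notion of rigidity is given in
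Definition~\ref{def:rigid}. It implies that an effective cycle homologous to a multiple of
$Z$ is equal to this multiple.

\begin{theorem}\label{thm:B}
Let $k\geq1$ and let $\mu$ be a partition of $d=k(2g-2)$ with $n$ parts, where
$1\leq d-n\leq g/3$. Then $\Pb^k_g(\mu)$, which has codimension $d-n$, is rigid in
$\Pb^k_g$ and spans an extremal ray of its pseudoeffective cone.
\end{theorem}

We do not know whether the strata of larger codimension are extremal in $\Pb^k_g$. For
them we prove only the weaker Corollary~\ref{cor:allstrata}.

Now let $d\geq2$ be arbitrary. For a partition $\nu$ of $d$, the \emph{diagonal}
$\Delta_\nu\subset\So$ is the locus where $D$ has multiplicities $\nu$. On a fixed curve,
Bastianelli, Kouvidakis, Lopez and Viviani \cite{BKLV} showed that the diagonals of a
given dimension span a face of the pseudoeffective cone. In general only a few of them are
extremal. This changes when the curve moves.

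\begin{theorem}\label{thm:C}
If the parts of $\nu$ take at most $g/6$ different values, then $\overline\Delta_\nu$ is
rigid in $\Sb_{g,d}$ and spans an extremal ray of its pseudoeffective cone. If
$g^2\geq72d$, this holds for every diagonal.
\end{theorem}

\subsection{Segre classes which count distinct points.}

The three theorems are deduced from Theorem~\ref{thm:null}. We choose a line bundle $M$ on
$C$ such that $M^d(-D)$ is torsion, and consider the vector bundle with fibre
$H^0(C,\omega_C\otimes M)$. It is nef, and it is part of the Hodge bundle of a cyclic cover
of $C$. If $D$ has $n\geq2$ distinct points, the other half of the corresponding Hodge
structure has dimension $g-2+n$. This forces the Segre class of degree $g-1+n$ to vanish
on the locus of such divisors. As $M$ varies, the sections of $\omega_C\otimes M$ cut out
a dense set of divisors of degree $2g-1$. We use this to show that no other subvariety of
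$\So$ of dimension at least $g-1+n$ is annihilated by all these classes.

Hodge bundles of cyclic covers were used by Fedorchuk \cite{Fed} to construct nef divisors
in genus zero. On a fixed curve, nef classes vanishing on diagonals appear in \cite{Pac}
and \cite{BKLV}. The passage from the vanishing of a characteristic class to the pointwise
vanishing of a semipositive Hodge form is the method of Keel and Sadun \cite{KS}.

\section{The Moduli Space of Stable Pairs.}

In this section we fix the notation and recall the facts about currents that we need.

\paragraph{Stable pairs and strata.}
Consider the nodal curves $C$ of genus $g$ with $d$ smooth points $x_1,\dots,x_d$, which
may coincide, such that $\omega_C(D/d)$ is ample for $D=\sum x_i$. They form a smooth
proper Deligne--Mumford stack with projective coarse space \cite{Has}. We define $\Sb$ as
its quotient by $\mathfrak S_d$, and regard it as a compact orbifold. The locus of smooth
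curves is $\So=\Cg^d/\mathfrak S_d$, where $\Cg^d$ is the fibre power of the universal
curve. The map $q:\So\to\Mg$ is proper. We fix an ample class $H$ on $\Sb$ and an orbifold
K\"ahler form $\Omega$ in this class.

Let $\nu$ have $n$ parts. In orbifold charts, $\Delta_\nu$ is a locally closed submanifold
of dimension $3g-3+n$. Its cotangent space at $(C,D)$ is $H^0(C,\omega_C^2(\Sigma))$, where
$\Sigma$ is the support of $D$. We denote by $\So_{\leq n}\subset\So$ the closed locus
where $\#\Sigma\leq n$.

Let $d=k(2g-2)$ and let $\mu$ have $n$ parts. A component of $\Po^k_g(\mu)$ has dimension
$2g-2+n$ if it consists of $k$-th powers of holomorphic Abelian differentials, and
dimension $2g-3+n$ otherwise (see \cite{BCGGM}). Hence its codimension in $\Po^k_g$ is
$d-n$, except for the loci of $k$-th powers when $k\geq2$. These have codimension
$d-n-1\geq2g-3$.

\paragraph{Limit cycles.}
Let $X\subset\Sb$ be a closed subvariety. Its \emph{pseudoeffective cone} in dimension $e$
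is the closed convex cone in $H_{2e}(X,\RR)$ generated by the subvarieties of dimension
$e$.

\begin{defn}\label{def:rigid}
A \emph{limit cycle} on $X$ is a current on $\Sb$ which is a weak limit of effective real
$e$-cycles supported on $X$. An irreducible subvariety $Z\subset X$ is \emph{rigid} if
integration over $Z$ is the only limit cycle on $X$ in the class $[Z]$.
\end{defn}

A limit cycle is closed and strongly positive. It has a class in $H_{2e}(X,\RR)$, since $X$
is a deformation retract of a neighbourhood. The mass $\int\Omega^e$ of a cycle depends
only on its class. By weak compactness, every pseudoeffective class therefore contains a
limit cycle.

We use the following properties of a closed positive current $T$ of bidimension $(e,e)$
(see \cite[Chapter~III]{DemBook}).
\begin{itemize}
\item[(C1)] If $A$ is a closed analytic subset, then $\one_AT$ and $T-\one_AT$ are closed
and positive.
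\item[(C2)] If $T$ is supported on an analytic set of dimension at most $e$, it is a
nonnegative combination of the $e$-dimensional components of this set. If $T$ is supported
on a complex submanifold, it is the direct image of a closed positive current on this
submanifold.
\item[(C3)] Let $\Xi$ be a closed positive $(1,1)$-current with continuous local
potentials. Then $\Xi^m\wedge T$ is a closed positive current, which is additive and weakly
continuous in $T$. It depends only on the restriction of the potentials to the support of
$T$. If $T$ is integration over an irreducible variety, it does not charge any proper
analytic subset of this variety.
\end{itemize}

\begin{lemma}\label{lem:rigid}
A rigid subvariety $Z\subset X$ spans an extremal ray of the pseudoeffective cone.
\end{lemma}

\begin{proof}
Write $[Z]$ as a sum of two pseudoeffective classes, and choose a limit cycle in each. The
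sum of these limit cycles is $Z$. Hence both are supported on $Z$, and by (C2) they are
multiples of $Z$.
\end{proof}

\section{Twisted Hodge Bundles.}

We construct the vector bundles announced in the introduction and compute the rank of
their curvature (see Lemma~\ref{lem:rank}). We then show that they are nef and that their
curvature computes intersection numbers (see Proposition~\ref{prop:nef}).

\paragraph{Roots of the divisor.}
Fix an integer $a\geq2$ and put $r=ad$. We give every node of a stable pair the balanced
orbifold structure of order $r$. The line bundles $M$ on these twisted curves, together
with an isomorphism $M^r\cong\OO(aD)$, form a smooth proper Deligne--Mumford stack. It is
\'etale over the stack of twisted pairs, flat and quasi-finite over $\Sb$, and \'etale over
$\So$ (see \cite{AJ,Ols,Chi}). The same results apply to the roots of $\OO$, so the
triviality of the torsion line bundle $M^d(-D)$ is an open and closed condition. We denote
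by $R_a$ the union of the components on which $M^d(-D)$ is \emph{not} trivial. It surjects
onto $\Sb$.

Let $\pi$ be the universal curve over $R_a$. The $r$-th power of a section of $M^{-1}$ on a
fibre is a section of $\OO(-aD)$, hence zero. By duality, $H^1(\omega_C\otimes M)=0$ on
every fibre. Therefore
$$V:=\pi_*(\omega_\pi\otimes M)$$
is a vector bundle of rank $g$, and its formation commutes with base change. Let $\PP(V)$
be the bundle of its one-dimensional quotients. We put $\xi=c_1(\OO_{\PP(V)}(1))$ and denote
by $\rho:\PP(V)\to\Sb$ the projection, which is flat of relative dimension $g-1$.

\paragraph{The metric.}
Outside $D$, the canonical section of $\OO(aD)$ trivialises $M^r$. This makes $M$ a flat
unitary line bundle on the complement of $D$ in the universal curve. In a local coordinate
$z$ on the fibres, the norm of a frame of $M$ is $\prod|z-x_i|^{-1/d}$ times a continuous
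positive function, the product being over the nearby points $x_i$. Let
$\So^*=\So\setminus\Delta_{(d)}$. Above $\So^*$ we define a Hermitian metric on $V$ by
$$h(s,s)=\int_C|s|^2.$$

\begin{lemma}\label{lem:growth}
The metric $h$ is finite and continuous above $\So^*$. Let $h_0$ be a smooth metric on $V$
near a point $o\in R_a$, and let $t_j$ be the smoothing parameters of the nodes of the curve
at $o$. Put $b=\max|x_i-x_j|$ if all $d$ points coincide at $o$, and $b=1$ otherwise. Then
near $o$ and above $\So^*$ we have
$$c\,h_0\leq h\leq c'\Big(1+|\log b|+\sum_j\big|\log|t_j|\big|\Big)h_0$$
for some constants $c,c'>0$.
\end{lemma}

\begin{proof}
For $l\leq d-1$ we have
$\prod_{i\leq l}|z-x_i|^{-2/d}\leq\sum_{i\leq l}|z-x_i|^{-2l/d}$. The right hand side is
bounded in $L^p$ for some $p>1$, uniformly in the $x_i$. So the integral over a disc varies
continuously as long as the $d$ points do not all coincide. This proves the first
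assertion.

Suppose that they all coincide at $o$. For $|z-x_1|\geq2b$ the integrand is
$O(|z-x_1|^{-2})$, and this region contributes $O(1+|\log b|)$. The density
$\prod_{i\leq d}|z-x_i|^{-2/d}|dz|^2$ is invariant under scaling. Hence the integral over
$|z-x_1|\leq2b$ reduces to the case of configurations of diameter one, where it is bounded
by continuity and compactness. Near a node $xy=t_j$, the dualising sheaf is generated by
$dx/x$, and the contribution is $O(1+|\log|t_j||)$.

For the lower bound, choose on each component of the curve at $o$ a disc which avoids $D$
and the nodes. The integral over these discs is a Hermitian form which is continuous near
$o$ and positive definite at $o$.
\end{proof}

\paragraph{The curvature.}
Let $\nu$ have $n\geq2$ parts and let $(C,D)\in\Delta_\nu$. Since $0<\nu_i/d<1$, the square
integrable holomorphic one-forms on $C\setminus\Sigma$ with values in $M$ and in $M^{-1}$
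are respectively
$$V=H^0(C,\omega_C\otimes M)\quad\text{and}\quad
W=H^0(C,\omega_C(\Sigma)\otimes M^{-1}).$$
By Riemann--Roch,
\begin{equation}\label{eq:dimW}
\dim W=g-2+n.
\end{equation}
The sum $V\oplus\overline W$ is an eigenspace in the first cohomology of the cyclic cover
defined by $M$. Above $\Delta_\nu$ these covers form a smooth family, and $h$ is a constant
multiple of the Hodge metric. For a tangent vector $v$ to $\Delta_\nu$, the second
fundamental form $\theta_v:V\to W^*$ is the cup product with the Kodaira--Spencer class. Up
to a nonzero constant,
\begin{equation}\label{eq:higgs}
\theta_v(s)(w)=\langle v,sw\rangle,\quad\text{where }sw\in H^0(C,\omega_C^2(\Sigma)).
\end{equation}
By Griffiths' formula \cite{Gri}, the curvature of $V$ evaluated on $v$ and $s$ is
$\|\theta_v(s)\|^2$.

Let $\Xi$ be the curvature of the metric induced by $h$ on $\OO_{\PP(V)}(1)$. Along
$\rho^{-1}(\Delta_\nu)$ it is a smooth semipositive form. At the quotient $V\to V/s^\perp$,
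it is the direct sum of the Fubini--Study form of the fibre and of a positive multiple of
the form $v\mapsto\|\theta_v(s)\|^2$. Hence, for a subspace $\Pi$ of the tangent space of
$\Delta_\nu$,
\begin{equation}\label{eq:rank}
{\rm rank}\big(\Xi|_{d\rho^{-1}(\Pi)}\big)=
g-1+{\rm rank}\big(\Pi\to W^*,\ v\mapsto\theta_v(s)\big).
\end{equation}
The local potentials of $\Xi$ are continuous on $\rho^{-1}(\So^*)$ and plurisubharmonic
outside a proper analytic subset. So they are plurisubharmonic on $\rho^{-1}(\So^*)$, and
(C3) applies there.

\begin{lemma}\label{lem:rank}
Let $\nu$ have $n\geq2$ parts, and let $\Pi$ be a subspace of dimension $e$ of the tangent
space of $\Delta_\nu$ at $(C,D)$. There exist $a\geq2$, a point $M$ of $R_a$ above $(C,D)$
and a nonzero $s\in V$ such that $v\mapsto\theta_v(s)$ has rank $\min(e,g-2+n)$ on $\Pi$.
\end{lemma}

\begin{proof}
Let $Q=H^0(C,\omega_C^2(\Sigma))$ and let $N\subset Q$ be the annihilator of $\Pi$. It has
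dimension $3g-3+n-e$. For an effective divisor $G$, let $Q(-G)$ be the space of sections
vanishing on $G$. General points impose independent conditions on a space of sections
until it becomes zero. So for $G$ in a dense Zariski open subset $U$ of
${\rm Sym}^{2g-1}C$ we have
$$\dim\big(N\cap Q(-G)\big)=\max(0,g-2+n-e).$$
The map $G\mapsto\OO(G)\otimes\omega_C^{-1}$ is onto ${\rm Pic}^1(C)$, so the image of $U$
contains a dense open set. The line bundles $M$ for which $M^d(-D)$ is torsion and
nontrivial are dense in ${\rm Pic}^1(C)$, and each of them occurs in some $R_a$. Hence we
can choose such an $M$ and a section $s$ of $\omega_C\otimes M$ whose divisor $G$ lies in
$U$.

We then have $sW=Q(-G)$. By \eqref{eq:higgs}, the rank in question is
$\dim W-\dim(N\cap sW)$. We conclude by \eqref{eq:dimW}.
\end{proof}

\paragraph{Intersection numbers.}
It is well known that the singularities of Hodge metrics do not contribute to Chern numbers
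(see \cite{Mum,Kol}). We give a proof of the version that we use.

\begin{lemma}\label{lem:mass}
Let $L$ be a line bundle with a smooth metric on a projective manifold $X$ of dimension
$N$, and let $\alpha$ be its first Chern form. Let $B$ be an effective divisor and
$U=X\setminus B$. Put $\phi=-\log|s_B|^2$, for a smooth metric on $\OO(B)$ such that
$\phi\geq2$. Let $u$ be a smooth function on $U$ such that
$$\Xi:=\alpha+dd^cu\geq0\quad\text{and}\quad-c\log\phi\leq u\leq c$$
for a constant $c$. Then $L$ is nef. Moreover, for every smooth closed semipositive
$(1,1)$-form $\Omega$ on $X$ and every $m\leq N$,
$$\int_U\Xi^m\wedge\Omega^{N-m}=L^m\cdot[\Omega]^{N-m}.$$
\end{lemma}

\begin{proof}
Since $u$ is bounded above, it extends to an $\alpha$-plurisubharmonic function on $X$. The
lower bound shows that all its Lelong numbers vanish. A class which contains a closed
positive current with zero Lelong numbers is nef \cite[Corollary~6.4]{Dem92}.

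For a $(1,1)$-form $\beta$ we write $I(\beta)=\int_U\beta^m\wedge\Omega^{N-m}$. The form
$dd^c\phi$ extends smoothly from $U$ to $X$. Choose a K\"ahler form $\lambda$ such that
$\gamma:=\lambda-dd^c\phi$ is also K\"ahler. Let $\epsilon>0$. As $L$ is nef, there is a
smooth function $v$ such that $\alpha_\epsilon:=\alpha+\epsilon\lambda+dd^cv$ is K\"ahler.
Put $w=u-\epsilon\phi-v$, so that $\alpha_\epsilon+dd^cw=\Xi+\epsilon\gamma$ on $U$. In
what follows, $\max$ denotes a regularised maximum.

The function $w$ tends to $-\infty$ along $B$. So $\max(w,-j)$ is smooth and
$\alpha_\epsilon$-plurisubharmonic on $X$. On a given compact subset of $U$, it equals $w$
for $j$ large. By Stokes' theorem,
\begin{equation}\label{eq:upper}
I(\Xi+\epsilon\gamma)\leq I(\alpha_\epsilon).
\end{equation}
Applied with a K\"ahler form $\Omega$ and all $m$, this shows that every power of $\Xi$ has
finite mass.

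Both $w$ and $-2\epsilon\phi$ are $(\alpha_\epsilon+2\epsilon\lambda)$-plurisubharmonic on
$U$, and $w+2\epsilon\phi$ tends to $+\infty$ along $B$. So $\max(w,j-2\epsilon\phi)$ equals
$w$ near $B$. On a given compact subset of $U$, it equals $j-2\epsilon\phi$ for $j$ large.
By Stokes' theorem again,
\begin{equation}\label{eq:lower}
I(\Xi+\epsilon\gamma+2\epsilon\lambda)\geq I(\alpha_\epsilon+2\epsilon\gamma).
\end{equation}
The left hand sides of \eqref{eq:upper} and \eqref{eq:lower} are polynomials in $\epsilon$
with constant term $I(\Xi)$. The right hand sides are integrals of smooth closed forms on
$X$, and tend to $L^m\cdot[\Omega]^{N-m}$ as $\epsilon\to0$.
\end{proof}

\begin{prop}\label{prop:nef}
The class $\xi$ is nef. Let $Z\subset\Sb$ be an irreducible subvariety of dimension $e$
whose general point lies in $\Delta_\nu$, with $\nu\neq(d)$. For $0\leq j\leq e$ we have
$$\xi^{g-1+j}\cdot\rho^*\big(H^{e-j}\cdot[Z]\big)=
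\int_{\rho^{-1}(Z\cap\Delta_\nu)}\Xi^{g-1+j}\wedge\rho^*\Omega^{e-j}.$$
\end{prop}

\begin{proof}
Take an irreducible component of $\rho^{-1}(Z)$, and a projective manifold $X$ with a
generically finite morphism onto it. Let $B\subset X$ be a divisor whose complement maps
into $\Delta_\nu$. By the Nullstellensatz, the logarithms in Lemma~\ref{lem:growth} are
$O(\phi)$ on $X$. The potential of $\Xi$ is the logarithm of the squared dual norm on
$\OO(-1)\subset V^*$. Relative to a smooth metric, it is therefore bounded above, and
bounded below by $-c\log\phi$. Lemma~\ref{lem:mass} gives the formula. For $Z=\Sb$ it
shows that $\xi$ is nef on every component of $\PP(V)$.
\end{proof}

\section{Cycles Annihilated by the Segre Classes.}

We can now prove the main technical result. Let $1\leq n\leq d$ and $e\geq g-1+n$. For each
$a\geq2$ we define a linear form on $H_{2e}(\Sb,\RR)$ by
$$\sigma_{n,a}(\beta):=\xi^{2g-2+n}\cdot\rho^*\big(H^{e-(g-1+n)}\cdot\beta\big).$$
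It is the pairing with a power of $H$ and the Segre class of degree $g-1+n$ of $V$.

\begin{theorem}\label{thm:null}
Let $e\geq g-1+n$.
\begin{itemize}
\item[i)] The forms $\sigma_{n,a}$ are nonnegative on effective $e$-cycles.
\item[ii)] They vanish on the $e$-cycles contained in the closure of $\So_{\leq n}$.
\item[iii)] If a limit cycle $T$ of dimension $e$ satisfies $\sigma_{n,a}([T])=0$ for all
$a\geq2$, then the restriction of $T$ to $\So$ is supported on $\So_{\leq n}$.
\end{itemize}
\end{theorem}

\begin{proof}
Part i) holds because $\xi$ is nef and $\rho$ is flat.

\paragraph{Proof of ii).}
We first take the cycle $\overline\Delta_\nu$, where $\nu$ has exactly $n$ parts. Let
$n\geq2$. By \eqref{eq:dimW} and \eqref{eq:rank}, the form $\Xi$ has rank at most $2g-3+n$
along $\rho^{-1}(\Delta_\nu)$. So $\Xi^{2g-2+n}$ vanishes there, and
Proposition~\ref{prop:nef} applies.

Let $n=1$, so that $D=dz$. The torsion line bundle $\chi=M(-z)$ is nontrivial on every fibre
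by the definition of $R_a$. Hence $V_0=\pi_*(\omega_\pi\otimes\chi)$ is a vector bundle of
rank $g-1$, and the residue at $z$ gives an exact sequence
$$0\to V_0\to V\to z^*\chi\to0.$$
As $z^*\chi$ is torsion, $V$ and $V_0$ have the same Segre classes. The proofs of
Lemma~\ref{lem:growth} and Proposition~\ref{prop:nef} apply to $V_0$, where only the nodes
cause singularities. The space $W$ is replaced by $H^0(\omega_C\otimes\chi^{-1})$, of
dimension $g-1$. So the curvature form on $\PP(V_0)$ has rank at most $(g-2)+(g-1)$. Its
power $2g-2$, which computes the Segre class of degree $g$, vanishes.

Now let $Z$ be any irreducible subvariety of dimension $e$ of the closure of
$\So_{\leq n}$. It lies in some $\overline\Delta_\nu$ with $n$ parts. We cut
$\overline\Delta_\nu$ by general hypersurfaces of large degree containing $Z$. This writes a
positive multiple of $H^{3g-3+n-e}\cdot[\overline\Delta_\nu]$ as the sum of $[Z]$ and an
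effective class. By i) and the previous case, $\sigma_{n,a}([Z])=0$.

\paragraph{Proof of iii).}
Write $T=\lim Z_j$ for effective cycles $Z_j$. For a closed positive current $T'$ of
bidimension $(e,e)$, consider on $\rho^{-1}(\So^*)$ the positive measure
$$\tau_a(T'):=\Xi^{2g-2+n}\wedge\rho^*\big(\Omega^{e-(g-1+n)}\wedge T'\big).$$
If an irreducible variety $Z$ meets $\So^*$, the total mass of $\tau_a(Z)$ is
$\sigma_{n,a}([Z])$, by (C3) and Proposition~\ref{prop:nef}. Otherwise $\tau_a(Z)=0$, while
$\sigma_{n,a}([Z])\geq0$. So the mass of $\tau_a(Z_j)$ is at most $\sigma_{n,a}([Z_j])$,
which tends to zero. By (C3) we get $\tau_a(T)=0$ for every $a$.

Let $\nu$ have $n'>n$ parts. We work in an open subset of $\So^*$ in which $\Delta_\nu$ is
closed, and put $T_\nu=\one_{\Delta_\nu}T$. By (C1) and (C3), we have $\tau_a(T_\nu)=0$. By
(C2), $T_\nu$ is a current on the manifold $\Delta_\nu$, above which $\Xi$ is smooth.
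Integration along the fibres of $\rho$ gives smooth forms
$$\Phi_a:=\rho_*\big(\Xi^{2g-2+n}\big)\wedge\Omega^{e-(g-1+n)}$$
on $\Delta_\nu$. They are nonnegative on every complex $e$-plane, and they satisfy
$\Phi_a\wedge T_\nu=0$.

Suppose that $T_\nu\neq0$. Since $T_\nu$ is strongly positive, its density with respect to
its trace measure is almost everywhere a nonzero positive combination of complex $e$-planes
tangent to $\Delta_\nu$. There are only countably many values of $a$. Hence there is such a
plane $\Pi$ on which all the $\Phi_a$ vanish. But
$$\min(e,g-2+n')\geq g-1+n.$$
By Lemma~\ref{lem:rank} and \eqref{eq:rank}, for some $a$ the form $\Xi$ has rank at least
$2g-2+n$ on $d\rho^{-1}(\Pi)$ at some point of the fibre of $\rho$. Then $\Phi_a$ is positive
on $\Pi$, a contradiction. So $T$ has no mass on the open set $\So\setminus\So_{\leq n}$.
\end{proof}

A component of a stratum with $n$ zeros has dimension at least $2g-3+n\geq g-1+n$. The
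theorem therefore has the following consequence in every codimension.

\begin{cor}\label{cor:allstrata}
Let $Z$ be a component of $\Pb^k_g(\mu)$, where $\mu$ has $n$ parts. Every limit cycle on
$\Sb$ homologous to $Z$ is supported on the union of $\So_{\leq n}$ and of the locus of
singular curves.
\end{cor}

\section{Collision Divisors.}

For divisors, Theorem~\ref{thm:null} gives rigidity with no computation of classes. The
following statement contains Theorem~\ref{thm:A}, because a component $Y$ of a stratum has
dimension at least $2g-3+n(Y)$.

\begin{theorem}\label{thm:collision}
Let $Y\subset\Sb_{g,d}$ be an irreducible subvariety which meets $\So$ and satisfies
$\dim Y\geq g-1+n(Y)$. Then the conclusions of Theorem~\ref{thm:A} hold for every
projective resolution $f:Y'\to Y$.
\end{theorem}

\begin{proof}
Let $E$ be an effective real combination of the $E_i$. Let $U\subset Y'$ be a dense Zariski
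open set which $f$ maps isomorphically onto an open subset of $Y$. We shrink $U$ so that its
image lies in a single diagonal and has constant orbifold structure.

We claim that every closed positive current $T$ in the class $[E]$ vanishes on $U$. If
$n(Y)=1$, then $f$ contracts $E$. So $T$ has zero mass against the pull-back of a
Fubini--Study form, and the claim follows. Now let $n(Y)\geq2$. The class of $T$ lies in the
real N\'eron--Severi group, so $T$ is a weak limit of effective real divisors $D_j$ by
Demailly's approximation theorem \cite{Dem82}. After passing to a subsequence, the cycles
$f_*D_j$ converge to a limit cycle $T'$ of class $[f_*E]$. Above $f(U)$ this limit cycle is
the image of $T$. We apply Theorem~\ref{thm:null} with $n=n(Y)-1$ and $e=\dim Y-1$. By ii),
all the forms $\sigma_{n,a}$ vanish on $[f_*E]$. By iii), the current $T'$ vanishes along
$f(U)$. This proves the claim.

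By (C2), every closed positive current in $[E]$ is therefore an effective real divisor $E'$
supported on $Y'\setminus U$. Suppose that $E'\neq E$, and write $E-E'=dd^cu$. The function
$u$ is pluriharmonic and nonconstant on $U$. Let $c$ be its value at a point $y\in U$ where
$du\neq0$, and consider the current
$$E'+dd^c\max(u,c).$$
Its local potential is the maximum of a potential of $E$ and a potential of $E'$. So it is a
closed positive current in $[E]$. It does not vanish near $y$, which contradicts the claim.
Hence $E$ is the only closed positive current in its class.

A linear relation between the $[E_i]$ would give two different effective combinations in
the same class, so these classes are independent. Finally, let $[E]$ be the sum of two
pseudoeffective classes, and choose a closed positive current in each. Their sum is $E$, so
both are nonnegative combinations of the $E_i$. Thus the $[E_i]$ span a face.
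\end{proof}

\begin{rem}
The incidence variety compactification of a stratum with unlabelled zeros
\cite{Gen,BCGGM} maps birationally onto $\Pb^k_g(\mu)$. So Theorem~\ref{thm:A} applies to its
resolutions, and their exceptional divisors are among the $E_i$.
\end{rem}

\begin{rem}
Some hypothesis on $\dim Y$ is needed. A complete linear system of large degree $d$ on a
fixed curve is a projective space of dimension $d-g$, and its collision divisor is ample.
\end{rem}

\section{Strata of Higher Codimension and Diagonals.}

We now prove Theorem~\ref{thm:B} and Theorem~\ref{thm:C}. After Theorem~\ref{thm:null}, it
remains to separate the cycles having the same number of points. The next lemma shows that
this can be done over $\Mg$. Cohomology has real coefficients, and we use Poincar\'e duality
on orbifolds.

\begin{lemma}\label{lem:criterion}
Let $X\subset\Sb$ be a closed subvariety such that $X\cap\So_{\leq n}$ has dimension
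$e\geq g-1+n$. Let $Z_0,\dots,Z_m$ be the components of dimension $e$ of this intersection.
Suppose that the relation $[Z_0]=\sum a_i[Z_i]$ in $H^*(\So)$, with all $a_i\geq0$, forces
$a_0=1$ and $a_i=0$ for $i>0$. Then $\overline Z_0$ is rigid in $X$ and spans an extremal
ray.
\end{lemma}

\begin{proof}
Let $T$ be a limit cycle on $X$ in the class $[\overline Z_0]$. By Theorem~\ref{thm:null}
and (C2), its restriction to $\So$ is $\sum a_iZ_i$ with $a_i\geq0$. By hypothesis, this
restriction is $Z_0$. Hence $T=\overline Z_0+\one_{\Sb\setminus\So}T$. The currents $T$ and
$\overline Z_0$ have the same mass, so the last term is zero. We conclude by
Lemma~\ref{lem:rigid}.
\end{proof}

Let $K$ be the relative canonical class of $\Cg$, and let $\kappa_i$ be the direct image of
$K^{i+1}$ in $H^{2i}(\Mg)$, so that $\kappa_0=2g-2$. We need the following consequence of
the work of Miller \cite{Mil} and Morita \cite{Mor}, and of Harer stability in Boldsen's
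range \cite{Bol}.

\begin{theorem}\label{thm:kappa}
Give $\kappa_i$ the degree $i$. The monomials of degree at most $g/3$ in
$\kappa_1,\kappa_2,\dots$ are linearly independent in $H^*(\Mg)$.
\end{theorem}

On a fibre power of $\Cg$, we write $K_i$ for the pull-back of $K$ from the $i$-th factor and
$\delta_{ij}$ for the class of the locus $x_i=x_j$. We put
$x=K_1+\dots+K_d\in H^2(\So)$. This class is ample on the fibres of $q$.

\subsection{The strata of codimension at most $g/3$.}

Fix an integer $c$ with $1\leq c\leq g/3$. A partition of $d=k(2g-2)$ with $d-c$ parts has the
form
$$\mu=(m_1,\dots,m_l,1,\dots,1),\quad\text{with } m_i\geq2 \text{ and }\sum(m_i-1)=c.$$
Since $\sum m_i\leq2c<2g-2$, some part equals one. We have $c<2g-3$, so these strata have
codimension $c$ in $\Po^k_g$, and all strata with fewer zeros have larger codimension.

Each of these strata has at most one irreducible component. For $k=1$ this follows from
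\cite{KZ}. For $k\geq2$, the line bundle $\omega_C^k(-\sum m_ix_i)$ has degree greater than
$2g-2$. So the stratum is the image of an open subset of a projective bundle over
$\mathcal M_{g,l}$. The next lemma shows in particular that the strata are not empty. Its
proof is a special case of the calculus of multisingularity classes (compare \cite{Kaz}).

\begin{lemma}\label{lem:indep}
The classes of the closures in $\So$ of the strata of codimension $c$ are linearly
independent in $H^*(\So)$.
\end{lemma}

\begin{proof}
We first prove the independence in $H^{2c}(\Po^k_g)$. Let $\zeta$ be the first Chern class of
the dual of the tautological line of $k$-differentials. On $\Cg^l\times_{\Mg}\Po^k_g$, the
restriction of the differential to the divisor $\sum m_ix_i$ is a section of a vector bundle
of rank $\sum m_i=c+l$. Filtering by the order of vanishing, we find that its top Chern class
is
\begin{equation}\label{eq:jets}
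\prod_{i=1}^l\ \prod_{j=0}^{m_i-1}\Big(\zeta+(k+j)K_i-\sum_{i'<i}m_{i'}\delta_{i'i}\Big).
\end{equation}
The zero locus of this section is finite over $\Po^k_g$. A differential in its image has at
most $d-c$ distinct zeros, and it has exactly $d-c$ only if it is of type $\mu$. So the zero
locus has the expected dimension. The direct image of \eqref{eq:jets} is then a positive
multiple of the class of the closure of $\Po^k_g(\mu)$.

We compute this direct image with the relations $\delta_{ij}K_i=\delta_{ij}K_j$ and
$\delta_{ij}^2=-\delta_{ij}K_i$. It is a polynomial of degree $c$ in $\zeta$ and the
$\kappa_i$. The term of \eqref{eq:jets} which contains neither $\zeta$ nor a diagonal gives a
positive multiple of
$$\kappa_{m_1-1}\cdots\kappa_{m_l-1}.$$
A term which contains a diagonal comes from a fibre power with fewer than $l$ factors. It
gives a monomial with fewer than $l$ kappa classes. The fibres of $\Po^k_g\to\Mg$ have
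dimension $N\geq g-1\geq c$, and $H^*(\Po^k_g)$ is free over $H^*(\Mg)$ with basis
$1,\zeta,\dots,\zeta^N$. The coefficients of $1$ in the classes of the strata are thus
triangular with respect to the kappa monomials of degree $c$, ordered by their number of
factors. By Theorem~\ref{thm:kappa}, they are independent.

It remains to show that the direct image $H^*(\Po^k_g)\to H^*(\So)$ is injective. The
restrictions of $1,x,\dots,x^N$ also form a basis of $H^*(\Po^k_g)$. Let
$\beta=\sum_{i\leq j}\beta_ix^i$, with $\beta_i\in H^*(\Mg)$ and $\beta_j\neq0$. Multiply the
image of $\beta$ in $H^*(\So)$ by $x^{N-j}$ and apply $q_*$. The result is a nonzero multiple
of $\beta_j$, so this image is not zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We apply Lemma~\ref{lem:criterion} with $X=\Pb^k_g$ and $n=d-c$. The components of maximal
dimension of $X\cap\So_{\leq n}$ are the closures in $\So$ of the strata of codimension $c$.
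Their dimension is at least $2g-3+n\geq g-1+n$, and their classes are independent by
Lemma~\ref{lem:indep}.
\end{proof}

\subsection{The diagonals.}

For the diagonals we do not prove linear independence. We use the signs of the coefficients
instead, and this removes the bound on the codimension.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\nu$ have $n$ parts. We apply Lemma~\ref{lem:criterion} with $X=\Sb$ and $e=3g-3+n$. For a
partition $\nu'$ of $d$ with $n$ parts, let $\gamma_{\nu'}$ be the direct image of the
fundamental class under
$$\Cg^n\to\So,\qquad(z_1,\dots,z_n)\mapsto\sum\nu'_jz_j.$$
It is a positive multiple of the class of the closure of $\Delta_{\nu'}$ in $\So$. The class
$x$ pulls back to $\sum\nu'_jK_j$. Therefore
$$q_*\big(\gamma_{\nu'}\cdot\exp(x)\big)=\kappa_0^n\,\prod_{j=1}^n\nu'_j\cdot
\prod_{j=1}^n\Big(1+\sum_{i\geq1}(\nu'_j)^i\,b_i\Big),
\quad\text{where } b_i=\frac{\kappa_i}{(i+1)!\,\kappa_0}.$$
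In the last product, the coefficient of $b_{i_1}\cdots b_{i_p}$ is the monomial symmetric
function of type $(i_1,\dots,i_p)$, evaluated at $\nu'$.

Suppose that $\gamma_\nu=\sum a_{\nu'}\gamma_{\nu'}$ with $a_{\nu'}\geq0$, and put
$w_{\nu'}=a_{\nu'}\prod\nu'_j/\prod\nu_j$. By Theorem~\ref{thm:kappa},
\begin{equation}\label{eq:moments}
F(\nu)=\sum_{\nu'}w_{\nu'}F(\nu')
\end{equation}
for every symmetric polynomial $F$ in $n$ variables of degree at most $g/3$. Let
$v_1,\dots,v_s$ be the different values of the parts of $\nu$, and let $p_i$ be the $i$-th
power sum. We take
$$F(y)=\sum_{j=1}^n\prod_{i=1}^s(y_j-v_i)^2+\sum_{i=1}^{s-1}\big(p_i(y)-p_i(\nu)\big)^2.$$
This polynomial is nonnegative, vanishes at $\nu$, and has degree $2s\leq g/3$. If
$F(\nu')=0$, then every part of $\nu'$ is one of the $v_i$. The number of times that each
$v_i$ occurs is determined by $p_0,\dots,p_{s-1}$, through a Vandermonde system. So
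$\nu'=\nu$. Equation~\eqref{eq:moments} now gives $a_{\nu'}=0$ for $\nu'\neq\nu$, and the
choice $F=1$ gives $a_\nu=1$. This is the hypothesis of Lemma~\ref{lem:criterion}.

Finally, $d\geq1+2+\dots+s>s^2/2$. If $g^2\geq72d$, it follows that $s<g/6$ for every
partition of $d$.
\end{proof}

\addcontentsline{toc}{section}{References.}
\end{document}
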